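\documentclass[reqno,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\fP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\mathrm e}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp asymptotics for noise-induced synchronization:\\
Transition probabilities in a double-well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a diffusion in a slowly modulated double-well potential whose barrier
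almost disappears at certain times. For sufficiently strong noise, transitions
are known to be likely at these times. The known estimates on the probability
of missing a transition are upper bounds, with an unspecified constant and a
logarithmic loss in the exponent. We determine this probability up to a factor
$1+o(1)$ in the strong-noise regime, for symmetric and asymmetric potentials and
for arbitrarily slow forcing. Its exponent is the time integral of a principal
eigenvalue, contains no logarithm, and has a universal scaling limit. Its
prefactor is $1$. We also obtain an Eyring--Kramers formula for rare
transitions, necessary and sufficient conditions for transitions to be likely or
unlikely, the critical noise intensity with its exact constant whenever the
threshold is sharp, and a Gumbel law for the time of the first transition.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/}
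60H10, 37H20 (primary), 34E15, 60J60 (secondary).}

\section{Introduction}

Stochastic resonance was proposed in \cite{BSV} as a way for a weak periodic
signal to produce large climatic changes. It has since become a standard example
of noise making the response of a nonlinear system more regular.

The basic model is an overdamped particle in a double-well potential which is
deformed periodically, with a small frequency $\eps$. On the time scale of the
forcing, its position obeys
\begin{equation}\label{SDE}
 dx_t=\frac1\eps f(x_t,t)\,dt+\frac{\sigma}{\sqrt\eps}\,dW_t,
 \qquad f=-\partial_xV .
\end{equation}
The deformation never removes the barrier, so the particle needs the noise in
order to change wells. If the barrier becomes very low at some phase of the
forcing, weak noise suffices, and the transitions lock to that phase. This is
called noise-induced synchronization.

For barriers of order one and exponentially long periods, large deviations
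describe the transitions on a logarithmic scale \cite{Freidlin,HI}. Berglund
\cite{B21} obtained the mean transition time with its prefactor, in a model with
additional noise on the phase. His result holds for a range of exponentially
small frequencies, and he expects it to extend to $\eps\ll\sigma^2$.

Low barriers were analysed by Berglund and Gentz \cite{BG}, see also
\cite[Chapter~4]{BGbook}. They considered symmetric and asymmetric potentials.
Near the lowest barrier and in suitable units, the force is then approximately
\[
 (a_0+t^2)x-x^3\qquad\text{or}\qquad a_0+t^2-x^2,
\]
respectively, with $a_0$ small. Let $\cP$ be the probability that the particle
fails to reach the saddle (symmetric case), or a fixed level beyond the saddle
(asymmetric case). For $\sigma$ large compared to $a_0\vee\eps^{2/3}$,
respectively $(a_0\vee\eps)^{3/4}$, Theorems~2.3 and~2.7 of \cite{BG} bound $\cP$
by a constant times
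\begin{equation}\label{old}
 \exp\Bigl\{-\frac{c\,\sigma^{3/2}}{\eps|\log\sigma|}\Bigr\}
 \qquad\text{or}\qquad
 \exp\Bigl\{-\frac{c\,\sigma^{4/3}}{\eps|\log\sigma|}\Bigr\},
\end{equation}
plus terms accounting for large excursions. Here $c>0$ is unspecified. The same
logarithm appears in the extension to stochastic PDEs by Berglund and Nader
\cite{BN}. We know of no better upper bound, and of no lower bound.

A natural guess for $\cP$ comes from freezing the potential. If
$\lambda^\star(t)$ is the principal Dirichlet eigenvalue of the system frozen at
time $t$, one expects
\begin{equation}\label{guess}
 \cP\approx\e^{-I},\qquad I=\frac1\eps\int\lambda^\star(t)\,dt .
\end{equation}
Rate descriptions of this kind are common in physics \cite{TL}. They are used as
a ``single-mode approximation'' in work on tipping \cite{RS}, see also
\cite{RKS}, and formal weak-noise asymptotics near the critical amplitude are
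given in \cite{DR}. For a fixed periodic-parabolic operator on a bounded domain,
the principal eigenvalue converges to the average of the frozen ones as the
frequency goes to zero \cite{LLPZ}. That result gives no prefactor and is not
uniform in $\sigma$. Closest to our setting, Allez and Dumaz \cite{AD} proved
Poisson and Gumbel limit laws for a Riccati diffusion with a slowly and linearly
varying parameter, in a regime where the barrier is high compared to the noise.

In this paper we prove \eqref{guess} with a relative error tending to zero, even
though $\cP$ may be exponentially small. Let $\eps$, $\sigma$ and $a_0$ be small.
For symmetric potentials we find the following.
\begin{itemize}
\item If $\eps\ll\sigma^{3/2}$, the particle ends up on the other side of the
saddle with probability $\frac12-\frac12\e^{-I}[1+o(1)]$
(Theorem~\ref{thm_main}). If $a_0/\sigma\to\mu$, then
$I\sim\Lambda_3(\mu)\sigma^{3/2}/\eps$, where the function $\Lambda_3$ does not
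depend on the potential (Theorem~\ref{thm_exp}).
\item If $a_0\gg\eps^{2/3}$, there is a sharp threshold at
$\sigma_{\rm c}^2=\frac12a_0^2/\log(a_0^{3/2}/\eps)$ (Theorem~\ref{thm_crit}).
\item If $a_0=\cO(\sigma)$, and $\eps\ll\sigma^{3/2}$ is not exponentially small
in $1/\sigma^2$, the saddle is first reached near time
$-[2\sigma^2\log(\sigma^{3/2}/\eps)]^{1/4}$, with Gumbel fluctuations
(Theorem~\ref{thm_time}).
\end{itemize}
The same theorems cover asymmetric potentials.
\begin{itemize}
\item If $\eps\ll\sigma^{4/3}$, the transition probability is
$1-\e^{-I}[1+o(1)]$. If $a_0/\sigma^{4/3}\to\mu$, then
$I\sim\Lambda_2(\mu)\sigma^{4/3}/\eps$.
\item If $a_0\gg\eps$, there is a sharp threshold at
$\sigma_{\rm c}^2=\frac83a_0^{3/2}/\log(a_0/\eps)$.
\item If $a_0=\cO(\sigma^{4/3})$, and $\eps\ll\sigma^{4/3}$ is not exponentially
small in $1/\sigma^2$, the transition occurs near time
$-[\frac38\sigma^2\log(\sigma^{4/3}/\eps)]^{1/3}$, with Gumbel fluctuations.
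\end{itemize}
Thus the powers of $\sigma$ and $\eps$ in \eqref{old} are correct, and the
logarithm is an artefact. On the other hand, the power laws found in \cite{BG}
for the threshold and for the transition time do have logarithmic corrections.
Our results also have limits. They are one-dimensional. When $\eps$ is not small
compared to $\sigma^{3/2}$, respectively $\sigma^{4/3}$, we only decide whether
$\cP$ tends to $0$, to $1$, or to neither.

The proof uses the frozen eigenfunction, with a first-order corrector, as a test
function. This idea is classical in adiabatic theory \cite{Kato} and in averaging
\cite{PSV}. The difficulty is to control the corrector uniformly while the
barrier varies between heights of order $\sigma^2$ and of order $1$. We do so by
means of a weighted supremum norm built from the eigenfunction itself. The
resulting prefactor is a real analogue of Berry's phase \cite{Berry}. We show
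that it is asymptotically trivial by comparing the system with the one driven by
the time-reversed forcing.

Section~\ref{sec_res} contains the hypotheses and the precise statements. The
frozen system is studied in Section~\ref{sec_frozen}, and the time-dependent one
in Section~\ref{sec_motion}. The proofs treat both classes of potentials at once.

\section{Results}\label{sec_res}

\subsection{Preliminaries}

We write $\fP^{t_0,x_0}$ for the law of the solution of \eqref{SDE} with
$x_{t_0}=x_0$. The letters $c,C$ denote positive constants which may change from
line to line. Like the constants in $\cO(\cdot)$, they depend only on the
constants in the hypotheses below. The notation $u\asymp v$ means
$cv\le u\le Cv$, and $u\sim v$ means $u/v\to1$.

In the {\em symmetric case}, $f$ is odd in $x$, and we set $p=3$ and
$\delta_0=0$. In the {\em asymmetric case}, we set $p=2$ and fix a level
$\delta_0<0$ between the saddle and the deep well. In both cases we study
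\[
 \tau=\inf\{t\colon x_t=\delta_0\}
\]
during one passage of the barrier through its minimum, that is, on a fixed
interval $[-T,T]$. Let
\[
 f_0(x,t)=x^{p-2}(a_0+t^2-x^2).
\]
We assume that for some $q\ge p$, the following holds on
$\mathcal M=[\delta_0,\infty)\times[-T,T]$, uniformly in the small parameter
$a_0\ge0$.
\begin{itemize}
\item {\it Smoothness:} $f\in\mathcal C^2(\mathcal M)$.
\item {\it Behaviour near the origin:} For $x\le1$ and $j=0,1,2$, the partial
derivatives of order $j$ of $f-f_0$ are $\cO((|x|+|t|)^{p+1-j})$.
\item {\it Equilibrium branches:} We have
$f(x,t)=x^{p-2}(x-x_-(t))(x_+(t)-x)h(x,t)$, where
\[
 \pm x_\pm(t)\asymp\sqrt{a_0+t^2},\qquad h(x,t)\asymp(1+|x|)^{q-p},
\]
and $x_-(t)>\delta_0$ if $p=2$.
\item {\it Growth:} $|\partial_tf|+|\partial_{tt}f|=\cO(x^q)$ for $x\ge1$.
\end{itemize}
The well lies at $x_+(t)$. The saddle $x_{\rm u}(t)$ is $x_-(t)$ if $p=2$, and
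$0$ if $p=3$. The barrier height is $H(t)=V(x_{\rm u}(t),t)-V(x_+(t),t)$.

\begin{remark}\label{rem_hyp}
Under the hypotheses of \cite{BG}, $f$ is of class $\mathcal C^{p+1}$. After a
translation, its Taylor polynomial of degree $p$ is $x^{p-2}(a_0+a_1t^2-a_2x^2)$
with $a_1,a_2\asymp1$. Taking $\sqrt{a_2}\,x$ and $\sqrt{a_1}\,t$ as new
variables turns this polynomial into $f_0$, and replaces
\begin{equation}\label{units}
 \eps\ \text{ by }\ a_1^{1/2}a_2^{(p-3)/2}\eps,\qquad
 \sigma^2\ \text{ by }\ a_2^{(p-1)/2}\sigma^2 .
\end{equation}
Since $f/x^{p-2}$ is uniformly concave in $x$ near the origin, our hypotheses
then hold for $x\le d$, if $d>0$ and then $T$ are chosen small enough.

Our only additional requirement is that the potential be confining for $x>d$.
Some such condition is needed, because a further well could trap the particle. If
it fails, we can modify $f$ for $x>3d/4$ so that it holds. For initial points
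below $d/2$, this changes probabilities by $\cO(\eps^{-1}\e^{-c/\sigma^2})$, by
Lemma~\ref{lem_BM} applied to crossings of $[d/2,3d/4]$. Up to this additive
error, our estimates therefore apply to the whole class considered in \cite{BG}.
\end{remark}

The principal eigenvalue of the frozen system is
\begin{equation}\label{Rayleigh}
 \lambda^\star(t)=\inf_{g(\delta_0)=0}\ \frac{\sigma^2}2\,
 \frac{\int_{\delta_0}^\infty g'(x)^2\e^{-2V(x,t)/\sigma^2}dx}
      {\int_{\delta_0}^\infty g(x)^2\e^{-2V(x,t)/\sigma^2}dx},
\end{equation}
where $g\not\equiv0$ is locally absolutely continuous and makes the numerator
finite. We put
\[
 I(t,t_0)=\frac1\eps\int_{t_0}^t\lambda^\star(u)\,du,\qquad
 I(t)=I(t,-T),\qquad I=I(T).
\]
The relevant combinations of the parameters are
\begin{equation}\label{param}
 \ell=\sigma^{2/(p+1)},\qquad \eta=\frac{\eps}{\ell^p},\qquad
 \mu=\frac{a_0}{\ell^2},\qquad \vartheta=\eta\sqrt{1+\mu}\,\log^2(2+\mu).
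\end{equation}
Theorems~2.3 and~2.7 of \cite{BG} concern the regime where both $\eta$ and $\mu$
are small. Throughout, $x_0$ is any point with $x_0\ge\frac12x_+(-T)$, and
\[
 \cP=\fP^{-T,x_0}\{\tau>T\}.
\]

\subsection{Results common to both cases}

\begin{theorem}[Non-transition probability]\label{thm_main}
There is a constant $c_0>0$ such that the following holds for
$\sigma,a_0\le c_0$.
\begin{itemize}
\item If $\eta\le c_0$, then for all $t\in[-T,T]$,
\begin{equation}\label{main_t}
 \log\fP^{-T,x_0}\{\tau>t\}
 =-I(t)+\cO\bigl(\eta+\ell^{1/4}+\e^{-c|t|^{p+1}/\sigma^2}\bigr).
\end{equation}
In particular,
\begin{equation}\label{main}
 \cP=\e^{-I}\bigl[1+\cO(\eta+\ell^{1/4})\bigr].
\end{equation}
If $f$ is even in $t$, then $\ell^{1/4}$ can be replaced by $\e^{-c/\sigma^2}$.
\item If $\vartheta\le c_0$, then
\begin{equation}\label{main_rel}
 -\log\cP=I\,[1+\cO(\vartheta)].
\end{equation}
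\item For all $\eps>0$, $x>\delta_0$ and $-T\le t_0\le t\le T$,
\begin{equation}\label{main_up}
 \fP^{t_0,x}\{\tau>t\}\le C\e^{-I(t,t_0)}.
\end{equation}
\end{itemize}
\end{theorem}

The proof occupies Subsections~\ref{ssec_near} to~\ref{ssec_pref}. No lower bound
on $\eps$ is required. Relation \eqref{main_rel} is useful when transitions are
rare, since it gives $1-\cP=(1-\e^{-I})[1+\cO(\vartheta)]$. For a fixed small
$a_0>0$, it applies as soon as $\eps\ll\sigma^2/|\log\sigma|^2$.

Next we evaluate $I$. For $m\ge0$, let $\lambda_p(m)$ be the infimum
\eqref{Rayleigh} for the diffusion
\[
 dZ=Z^{p-2}(m-Z^2)\,ds+dW,
\]
killed at $0$ if $p=3$, and at $-\infty$ if $p=2$. Define
\[
 \Lambda_p(\mu)=\int_{-\infty}^\infty\lambda_p(\mu+s^2)\,ds,\qquad
 h_2=\frac83,\quad h_3=\frac12,\qquad
 A_2=\frac1{2\sqrt\pi},\quad A_3=\sqrt{\frac2\pi}.
\]

\begin{theorem}[The exponent]\label{thm_exp}
Let $\sigma,a_0\to0$.
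\begin{itemize}
\item If $\mu\to\mu_*<\infty$, then $\eta I\to\Lambda_p(\mu_*)\in(0,\infty)$.
\item If $\mu\to\infty$, then $H_{\min}=\min_{|t|\le T}H(t)$ satisfies
$2H_{\min}\sim h_pa_0^{(p+1)/2}$, and
\begin{equation}\label{EK}
 I\sim A_p\,\frac{\sigma a_0^{(p-1)/4}}{\eps}\,\e^{-2H_{\min}/\sigma^2}.
\end{equation}
\end{itemize}
\end{theorem}

This is proved in Subsection~\ref{ssec_exp}. The universal expression
$\Lambda_p/\eta$ gives $\log\cP$ to leading order. The precision of \eqref{main}
requires $I$ itself.

The next result assumes no relation between the three small parameters.

\begin{theorem}[Critical noise intensity]\label{thm_crit}
Let $\eps,\sigma,a_0\to0$. Then $\cP\to0$ if and only if $I\to\infty$, and
$\cP\to1$ if and only if $I\to0$. In terms of $N=a_0^{p/2}/\eps$, this has the
following consequences.
\begin{itemize}
\item If $N\to\infty$, let $\sigma_{\rm c}^2=h_pa_0^{(p+1)/2}/\log N$. Then
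$\cP\to0$ if $\liminf\sigma/\sigma_{\rm c}>1$, and $\cP\to1$ if
$\limsup\sigma/\sigma_{\rm c}<1$.
\item If $N$ stays bounded, then $\cP\to0$ if and only if $\eta\to0$, and
$\cP\to1$ if and only if $\eta\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}[Transition time]\label{thm_time}
Let $\sigma,\eta\to0$, with $\mu$ bounded and $\sigma^2|\log\eta|\to0$. Define
$t_*$ by $I(t_*)=1$. Then $t_*\sim-(\sigma^2|\log\eta|/h_p)^{1/(p+1)}$, and for
every $y\in\R$,
\[
 \fP^{-T,x_0}\Bigl\{(p+1)|\log\eta|\,\frac{\tau-t_*}{|t_*|}>y\Bigr\}
 \to\exp\{-\e^y\}.
\]
\end{theorem}

These two theorems are proved in Subsection~\ref{ssec_crit}.

\subsection{Symmetric case}

Reflecting the path after time $\tau$, as in \cite{BG}, gives
$\fP^{-T,x_0}\{x_T<0\}=\frac12(1-\cP)$. Hence \eqref{main} describes how the
transition probability approaches $\frac12$. For the standard example
\[
 f(x,t)=(a_0+1-\cos2\pi t)x-x^3,
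\]
we have $q=3$, $a_1=2\pi^2$ and $a_2=1$. If $\sigma\to0$,
$\eps/\sigma^{3/2}\to0$ and $a_0/\sigma\to\mu_*$, then \eqref{units} yields
\[
 -\log\cP\sim\frac{\Lambda_3(\mu_*)}{\sqrt2\,\pi}\,\frac{\sigma^{3/2}}{\eps}.
\]

\subsection{Asymmetric case}

Here $\cP$ is the probability of never reaching the level $\delta_0$, which is
the quantity bounded in \cite[Theorem~2.7]{BG}. For the standard example
\[
 f(x,t)=x-x^3-\Bigl(\frac2{3\sqrt3}-a_0\Bigr)\cos2\pi t,
\]
we place the origin at $x=1/\sqrt3$. Then $q=3$, $a_1=4\pi^23^{-3/2}+\cO(a_0)$
and $a_2=\sqrt3$. If $\sigma\to0$, $\eps/\sigma^{4/3}\to0$ and
$3^{-1/6}a_0/\sigma^{4/3}\to\mu_*$, then
\[
 -\log\cP\sim\frac{3^{7/6}\Lambda_2(\mu_*)}{2\pi}\,\frac{\sigma^{4/3}}{\eps}.
\]

\section{The frozen system}\label{sec_frozen}

The scaling $x=\ell z$, $t=\ell s$ transforms \eqref{SDE} into
\begin{equation}\label{scaled}
 dZ_s=\frac1\eta b(Z_s,s)\,ds+\frac1{\sqrt\eta}\,dW_s,\qquad
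 b(z,s)=\ell^{-p}f(\ell z,\ell s),\qquad |s|\le\bar S=T/\ell.
\end{equation}
From now on, $\tau$ is the time at which $Z$ hits $z_0=\delta_0/\ell$. Primes and
dots denote derivatives in $z$ and $s$. We put $z_\pm=x_\pm/\ell$,
$z_{\rm u}=x_{\rm u}/\ell$ and $U=V/\sigma^2$, so that $U'=-b$. We also introduce
\begin{gather*}
 r=r(s)=\sqrt{1+\mu+s^2},\qquad r_0=r(0),\qquad
 \beta=(r+|z|)^p(1+\ell|z|)^{q-p},\\
 D=r^{1-p}\log(2r),\qquad F=r^p\log(2r),\qquad k=DF.
\end{gather*}
Note that $\ell r\le C$, $|\dot r|\le1$ and $\vartheta\asymp\eta k(0)$. The
hypotheses provide a large constant $M$ and a constant $\kappa\in(0,\frac16]$
with the following properties.
\begin{itemize}
\item[(B1)] $|b|\ge c|\Pi|$, where $\Pi(z)=z^{p-2}(z-z_-)(z_+-z)$. The drift $b$
is positive on $(z_{\rm u},z_+)$ and negative outside $[z_{\rm u},z_+]$.
\item[(B2)] $|\partial_s^jb|\le Cr^{-j}\beta$ for $j=0,1,2$.
\item[(B3)] $b\le-c\beta$ and $\beta'/\beta-2b\ge c\beta$ for $|z|\ge Mr$, while
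$\beta\asymp r^p$ for $|z|\le(M+1)r$.
\item[(B4)] If $r\ge2$, then $z_+\ge6\kappa r$, and $b\ge cr^p$ on
$[\kappa r,5\kappa r]$.
\end{itemize}
The second inequality in (B3) follows from the first, since $|\beta'|\le q\beta$
and $\beta\ge M^p$ there.

To avoid singular boundary problems, we work on $J=[z_0,z_1]$ and reflect $Z$ at
a large $z_1$. All constants will be independent of $z_1$. Let
$\lambda=\lambda(s)$ and $\phi>0$ be the principal eigenvalue and eigenfunction
of $L=\frac12\partial_z^2+b\,\partial_z$, so that
\[
 L\phi=-\lambda\phi,\qquad \phi(z_0)=0,\quad\phi(z_1)=1,\quad\phi'(z_1)=0.
\]
Taking $g'\e^{-U}$ as the unknown in the Rayleigh quotient shows that
\begin{equation}\label{Hardy}
 \lambda=\frac1{2\|\mathcal H\|^2_{L^2\to L^2}},\qquad
 \text{where $\mathcal H$ has the kernel }1_{\{z_0<y<w<z_1\}}\e^{U(y)-U(w)} .
\end{equation}
For $z_1=\infty$, the same formula gives $\ell^{1-p}\lambda^\star(\ell s)$. By
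monotone convergence, $\eta^{-1}\int\lambda\,ds$ therefore tends to
$\eps^{-1}\int\lambda^\star dt$ as $z_1\to\infty$. Probabilities converge as
well, because the reflection only acts once $Z$ has reached $z_1$. It thus
suffices to prove Theorem~\ref{thm_main} for finite $z_1$, with
$I=\eta^{-1}\int\lambda\,ds$.

The solution $u$ of $(L+\lambda)u=0$ with $u(z_1)=1$, $u'(z_1)=0$ is
$\mathcal C^2$ in $(\lambda,s)$, and the eigenvalues are simple zeros of
$u(z_0)$. Hence $\lambda$, $\phi$, $\phi'$ and $\phi''$ are $\mathcal C^2$ in $s$.

\subsection{The principal eigenfunction}

In this subsection $s$ is fixed, and all integration variables range over $J$. We
first show that $D$ bounds the time spent on downhill motion.

\begin{lemma}\label{lem_down}
We have
\[
 \iint_{y<w}\exp\Bigl\{-2\int_y^w|b|\Bigr\}\,dy\,dw\le CD .
\]
For $\zeta\ge Mr$, the region $|y|\ge\zeta$ contributes at most $C\zeta^{1-p}$.
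\end{lemma}

\begin{proof}
All norms on the polynomials of degree at most $p$ are equivalent. Thus (B1)
yields
\[
 \int_y^{y+u}|b|\ge c\bigl(|\Pi(y)|u+|\Pi'(y)|u^2+u^{p+1}\bigr).
\]
The integral over $w$ is therefore at most
$C\min\{1,|\Pi(y)|^{-1},|\Pi'(y)|^{-1/2}\}$. This is $\cO(|y|^{-p})$ for
$|y|\ge Mr$, which proves the second claim, and the first one for bounded $r$.

For large $r$, the roots of $\Pi$ lie at mutual distances of order $r$. Within
distance $r^{-(p-1)/2}$ of a root, $|\Pi'|\asymp r^{p-1}$, and these $y$
contribute $\cO(r^{1-p})$. For the remaining $|y|\le Mr$ we use
$|\Pi(y)|\ge cr^{p-1}\operatorname{dist}(y,\Pi^{-1}(0))$, and obtain
$\cO(r^{1-p}\log r)$.
\end{proof}

Let $\nu$ be the quasi-stationary distribution, that is, the probability measure
with density proportional to $\phi\e^{-2U}$. Let $Q(z)=\nu([z,z_1])$. Integrating
the eigenvalue equation from $z_1$ gives
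\begin{equation}\label{system}
 \phi'=B_1\e^{2U}Q,\qquad -Q'=B_2\e^{-2U}\phi,\qquad B_1B_2=2\lambda,
\end{equation}
with $B_1,B_2>0$ independent of $z$. In particular, $\phi$ is increasing. For
$z_0<\zeta<z_1$, monotonicity of $\phi$ and $Q$ shows that
$B_1\int_{z_0}^\zeta\e^{2U}$ lies between $\phi(\zeta)$ and
$\phi(\zeta)/Q(\zeta)$. Likewise, $B_2\int_\zeta^{z_1}\e^{-2U}$ lies between
$Q(\zeta)$ and $Q(\zeta)/\phi(\zeta)$. Hence
\begin{equation}\label{Muck}
 \phi(\zeta)Q(\zeta)\le
 2\lambda\int_{z_0}^\zeta\e^{2U}\int_\zeta^{z_1}\e^{-2U}\le1 .
\end{equation}
The upper bound is the easy half of Muckenhoupt's criterion \cite{Muck}.

\begin{lemma}\label{lem_ground}
We have
\begin{gather}
 \e^{-Cr^{p+1}}\le\lambda\le C\e^{-cr^{p+1}},\label{lambda}\\
 \nu(1-\phi)\le C\lambda D,\qquad \nu(\phi)\ge c.\label{overlap}
\end{gather}
If $r$ exceeds a sufficiently large constant, then moreover
\begin{equation}\label{profile}
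 1-\phi(2\kappa r)\le\e^{-cr^{p+1}},\qquad
 1-\phi(3\kappa r)\ge\lambda\e^{cr^{p+1}}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{system},
\begin{equation}\label{tails}
\begin{split}
 1-\phi(\zeta)&=2\lambda\iint_{\zeta<y<w}\e^{2U(y)-2U(w)}\phi(w)\,dy\,dw,\\
 1-Q(\zeta)&=2\lambda\iint_{y<w<\zeta}\e^{2U(y)-2U(w)}Q(y)\,dy\,dw.
\end{split}
\end{equation}
\begin{enumerate}
\item The positive part of $b$ has integral $\cO(r^{p+1})$. Thus
$U(y)-U(w)=\int_y^wb\le Cr^{p+1}-\int_y^w|b|$ for $y<w$. The first line of
\eqref{tails} with $\zeta=z_0$ and Lemma~\ref{lem_down} give the lower bound in
\eqref{lambda}. For the upper bound we use \eqref{Muck}. If $r\le2$, take
$\zeta=1$. Otherwise take $\zeta=2\kappa r$, restrict the two integrals to
$[\kappa r,2\kappa r]$ and $[3\kappa r,4\kappa r]$, and apply (B4).

\item The number $\nu(1-\phi)$ is the mass of $\{w<y\}$ under the probability
measure $\phi'(y)\,dy\,\nu(dw)$. Splitting according to whether $y>z_+$,
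$w<z_{\rm u}$, or neither, we get
\[
 \nu(1-\phi)\le[1-\phi(z_+)]+[1-Q(z_{\rm u})]
 +2\lambda\iint_{z_{\rm u}<w<y<z_+}\e^{2U(y)-2U(w)}dy\,dw .
\]
Insert \eqref{tails}. In each of the three double integrals, (B1) shows that
$U(w)-U(y)$ is the integral of $|b|$ over the interval between $y$ and $w$. Hence
$\nu(1-\phi)\le C\lambda D$ by Lemma~\ref{lem_down}. In particular,
$\nu(\phi)\ge\frac12$ for large $r$.

\item Let $r$ be bounded. By \eqref{tails} and Lemma~\ref{lem_down}, there is a
constant $\zeta$ with $\phi(\zeta)\ge\frac12$ and $\nu([-\zeta,z_1])\ge\frac12$.
Since $\phi$ increases and $b$ is bounded on $J\cap[-\zeta,\zeta+1]$, we have
$\nu([-\zeta,\zeta])\le C\nu([\zeta,\zeta+1])$. Thus $Q(\zeta)\ge c$, and
$\nu(\phi)\ge\phi(\zeta)Q(\zeta)\ge c$.

\item Let $r$ be large. As $\phi'\e^{-2U}$ decreases, (B4) gives
$\phi'(w)\le\e^{-cr^{p+1}}\phi'(y)$ for $y\in[0,\kappa r]$ and
$w\in[2\kappa r,z_+]$. Integrating in both variables yields
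$\phi(z_+)-\phi(2\kappa r)\le C\e^{-cr^{p+1}}$. Since $1-\phi(z_+)\le C\lambda D$,
the first bound in \eqref{profile} follows. For the second one, restrict the
first integral in \eqref{tails} to $y\in[3\kappa r,4\kappa r]$ and
$w\in[5\kappa r,6\kappa r]$. There $\phi(w)\ge\frac12$ and
$U(y)-U(w)\ge cr^{p+1}$.\qedhere
\end{enumerate}
\end{proof}

By \eqref{lambda}, if the constant $K$ is large enough, the integral of
$k^2\lambda$ over $|s|\ge Kr_0$ is at most $C\e^{-r_0}\int_0^1\lambda\,ds$.
Consequently, with integrals taken over $[-\bar S,\bar S]$,
\begin{equation}\label{integrals}
 \e^{-Cr_0^{p+1}}\le\eta I\le C\e^{-cr_0^{p+1}},\qquad
 \int k^j\lambda\,ds\le Ck(0)^j\eta I\le C\e^{-cr_0^{p+1}}\quad(j=1,2).
\end{equation}

\subsection{The Poisson equation}

We measure functions on $J$ in the norm
\[
 \|g\|=\sup_J\frac{|g|}{\omega},\qquad \omega=1-\phi+\lambda D .
\]
The weight $\omega$ is decreasing in $z$. It satisfies $\lambda D\le\omega\le C$
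and, by \eqref{overlap}, $\nu(\omega)\le C\lambda D$.

\begin{lemma}\label{lem_grad}
If $\theta\in\mathcal C^2(J)$ and $\theta'(z_1)=0$, then
$\|\beta\theta'\|\le C(r^{2p}\|\theta\|+\|L\theta\|)$. In particular,
$\|\beta\phi'\|\le Cr^{2p}$.
\end{lemma}

\begin{proof}
Let first $|z|\le Mr$. On $[z,z+r^{-p}]$ we have $\omega\le\omega(z)$, and hence
\[
 |\theta''|\le Cr^p|\theta'|+2\|L\theta\|\omega(z).
\]
By the mean value theorem, this interval contains a point where
$|\theta'|\le2r^p\|\theta\|\omega(z)$. Gronwall's inequality gives
$|\theta'(z)|\le C(r^p\|\theta\|+r^{-p}\|L\theta\|)\omega(z)$, as required.

For $|z|\ge Mr$, the function $v=\beta\theta'$ solves
$v'=(\beta'/\beta-2b)v+2\beta L\theta$. Let $z_*=z_1$ if $z>0$, and $z_*=-Mr$ if
$z<0$. Solving backwards from $z_*$ and using (B3), we find
\[
 |v(z)|\le|v(z_*)|+C\sup_{[z,z_*]}|L\theta|\le|v(z_*)|+C\|L\theta\|\omega(z).
\]
Here $v(z_1)=0$, while $v(-Mr)$ was estimated above. The last claim is the case
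$\theta=1-\phi$, for which $\|\theta\|\le1$ and $\|L\theta\|\le1/D\le Cr^{2p}$.
\end{proof}

The following proposition is the main estimate of this section. Its constant $D$
stays bounded, although the inverse of $L$ has norm at least $1/\lambda$.

\begin{prop}\label{prop_Poisson}
For each $g\in\mathcal C(J)$ there is a unique pair
$(\theta,\alpha)\in\mathcal C^2(J)\times\R$ such that
\begin{equation}\label{Poisson}
 (L+\lambda)\theta=\alpha\phi-g,\qquad \theta(z_0)=\theta(z_1)=\theta'(z_1)=0 .
\end{equation}
It satisfies $\alpha=\nu(g)/\nu(\phi)$ and
\begin{equation}\label{resolvent}
 |\alpha|/\lambda+\|\theta\|+r^{-2p}\|\beta\theta'\|\le CD\|g\| .
\end{equation}
If $g=\omega$, then $\theta\ge0$.
\end{prop}

\begin{proof}
For given $\alpha$, solve the equation with the two conditions at $z_1$.
Differentiating the Wronskian shows that
\[
 \e^{-2U}(\theta'\phi-\theta\phi')(z)=2\int_z^{z_1}(g-\alpha\phi)\phi\,\e^{-2U}.
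\]
Thus $\theta(z_0)=0$ if and only if $\alpha=\nu(g)/\nu(\phi)$. In that case
$|\alpha|\le C\lambda D\|g\|$ by \eqref{overlap}. Using \eqref{system}, we
rewrite the identity as
\[
 \Bigl(\frac\theta\phi\Bigr)'=\frac{\phi'}{\lambda\phi^2}\,m,\qquad
 m(z)=\frac1{Q(z)}\int_z^{z_1}(g-\alpha\phi)\,d\nu .
\]
Since $\omega$ is decreasing, its $\nu$-average over $[z,z_1]$ is at most
$\nu(\omega)$. Therefore $|m|\le\|g\|\nu(\omega)+|\alpha|\le C\lambda D\|g\|$,
and
\[
 |\theta(z)|\le CD\|g\|\,\phi(z)\int_z^{z_1}\frac{\phi'}{\phi^2}
 =CD\|g\|\,(1-\phi(z)).
\]
This bounds $\|\theta\|$. From $\|\phi\|\le1/(\lambda D)$ and $\lambda D\le C$ we
get $\|L\theta\|\le C\|g\|$. Lemma~\ref{lem_grad} and $r^{-2p}\le CD$ then
complete the proof of \eqref{resolvent}.

If $g=\omega$, then $g-\alpha\phi$ is decreasing and has $\nu$-mean zero. Hence
$m\le0$, so $\theta/\phi$ decreases to its value $0$ at $z_1$.
\end{proof}

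Let $(\psi,\gamma)$ be the solution of \eqref{Poisson} for $g=\dot\phi$, and let
$(\chi,\alpha_0)$ be the solution for $g=\omega$. Both are $\mathcal C^1$ in $s$,
by their construction. Note that $\gamma=\nu(\dot\phi)/\nu(\phi)$ does not depend
on $\eps$.

\begin{lemma}\label{lem_corr}
We have $0\le\chi\le CD\omega$ and $|\alpha_0|\le C\lambda D$. Furthermore,
\[
 \frac{|\dot\lambda|}\lambda+\|\dot\phi\|+\|\dot\omega\|\le CF,\qquad
 \frac{|\gamma|}\lambda+\|\psi\|+\|\dot\chi\|\le Ck,\qquad
 \|\dot\psi-\gamma\psi\|\le C\frac{k^2}D .
\]
\end{lemma}

\begin{proof}
Differentiating the equations for $\phi$, $\psi$ and $\chi$ in $s$ shows that
each row of the following table solves \eqref{Poisson}.
\[
\begin{array}{c|c|l|c}
 \theta&\alpha&g&\text{bound on }\|g\|\\ \hline
 \rule{0pt}{13pt}\dot\phi&-\dot\lambda&\dot b\phi'&CF/D\\
 \ddot\phi&-\ddot\lambda&\ddot b\phi'+2\dot b\dot\phi'+2\dot\lambda\dot\phi&CF^2/D\\
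 \psi&\gamma&\dot\phi&CF\\
 \dot\psi&\dot\gamma&\ddot\phi+\dot b\psi'+\dot\lambda\psi-\gamma\dot\phi&CF^2\\
 \chi&\alpha_0&\omega&1\\
 \dot\chi&\dot\alpha_0&\dot\omega+\dot b\chi'+\dot\lambda\chi-\alpha_0\dot\phi&CF
\end{array}
\]
The first bound follows from (B2) and Lemma~\ref{lem_grad}, since
$r^{2p-1}=F/D$. Each further bound follows in the same way, by applying
\eqref{resolvent} to the rows above it and using $\lambda D\le C$. In the last
row we also use $\dot\omega=-\dot\phi+\dot\lambda D+\lambda\dot D$ with
$|\dot D|\le CD$, which gives $\|\dot\omega\|\le CF$. The lemma now follows from
Proposition~\ref{prop_Poisson}.
\end{proof}

\subsection{The exponent}\label{ssec_exp}

\begin{proof}[Proof of Theorem~\ref{thm_exp}]
The estimates above are uniform in $z_1$, and we let $z_1\to\infty$.
\begin{enumerate}
\item Assume $\mu\to\mu_*$ and fix $s$. Then $b\to z^{p-2}(\mu_*+s^2-z^2)$
locally uniformly, and $z_0\to-\infty$ if $p=2$. So the kernels in \eqref{Hardy}
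converge pointwise. By (B2) and (B3), their squares are dominated by
$C\exp\{-c\int_y^w|z|^pdz\}$. This function is integrable over $\{y<w\}$, by the
proof of Lemma~\ref{lem_down} with $\Pi=z^p$. Hence $\mathcal H$ converges in
Hilbert--Schmidt norm, and $\lambda(s)\to\lambda_p(\mu_*+s^2)$. The first claim
follows from \eqref{lambda} and dominated convergence.

\item Assume $r\to\infty$ and $\ell r\to0$, and let $\zeta=3\kappa r$. By
\eqref{profile}, $\phi(\zeta)\to1$. By \eqref{overlap} and \eqref{profile},
$1-Q(\zeta)\le\nu(1-\phi)/(1-\phi(\zeta))\to0$. Thus the middle term in
\eqref{Muck} tends to $1$.

We evaluate the two integrals in that term by Laplace's method, with large
parameter $r^{p+1}$. This is legitimate, because $r^{-p}b(ry,s)\to y^{p-2}(1-y^2)$
in $\mathcal C^1_{\rm loc}$, while (B3) controls the tails. If $p=2$, then
$|U''|\sim2r$ at the saddle and at the well. If $p=3$, the two values are $r^2$
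and $2r^2$, and the saddle, being an endpoint, contributes half a Gaussian
integral. We obtain Kramers' formula
\begin{equation}\label{Kramers}
 \lambda(s)\sim\frac{\sqrt{p-1}}\pi\,r^{p-1}\e^{-2H(\ell s)/\sigma^2}.
\end{equation}

\item Assume $\mu\to\infty$. As noted before \eqref{integrals}, only
$|s|\le Kr_0$ contributes to $I$, and there \eqref{Kramers} holds uniformly. The
functions $a_0^{-p/2}f(\sqrt{a_0}\,y,\sqrt{a_0}\,u)$ converge to
$y^{p-2}(1+u^2-y^2)$ in $\mathcal C^2_{\rm loc}$, and the zeros of the limit are
simple. Therefore
\[
 2a_0^{-(p+1)/2}H(\sqrt{a_0}\,u)\to h_p(1+u^2)^{(p+1)/2}
 \qquad\text{in }\mathcal C^2_{\rm loc}.
\]
Since $H\asymp(a_0+t^2)^{(p+1)/2}$, the minimum of $H$ is attained at a time
$o(\sqrt{a_0})$. There $H''\sim4\sqrt{a_0}$ if $p=2$, and $H''\sim a_0$ if $p=3$.
Laplace's method, now in the time variable, gives
\[
 I\sim\frac{\sqrt{p-1}}{\pi\eps}\,a_0^{(p-1)/2}
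 \sqrt{\frac{\pi\sigma^2}{H''}}\;\e^{-2H_{\min}/\sigma^2},
\]
which is \eqref{EK}.\qedhere
\end{enumerate}
\end{proof}

\section{The random motion}\label{sec_motion}

\subsection{Motion near the stable equilibrium branch}\label{ssec_near}

While the barrier is high, a rough estimate suffices. It rests on an elementary
bound for crossing a strip against the drift.

\begin{lemma}\label{lem_BM}
Let $v,h>0$. The probability that a given interval of length $l$ contains times
$u<u'$ with
\[
 \eta^{-1/2}|W_{u'}-W_u|\ge h+v(u'-u)/\eta
\]
is at most $Cl\eta^{-1}h^{-2}\e^{-vh}$.
\end{lemma}

\begin{proof}
Treat the two signs of the increment separately, and rescale time by $\eta$. The
event then says that a Brownian motion $Y$ with drift $-v$, started and reflected
at $0$, reaches $h$ by time $l/\eta$. With $G(y)=\e^{2vy}-1-2vy$, the process
$G(Y_t)-2v^2t$ is a local martingale. By optional stopping, the probability is at
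most $2v^2l/(\eta G(h))$. Finally, $G(h)\ge c(vh)^2\e^{vh}$.
\end{proof}

\begin{lemma}\label{lem_far}
There is a constant $C_*$ with the following property. Let $R$ be the minimum of
$r$ on $[s_0,s_1]$, and assume $R\ge2$ and $R^p\ge C_*\eta$. Then for
$z\ge3\kappa r(s_0)$,
\[
 \fP^{s_0,z}\{\exists s\in[s_0,s_1]\colon Z_s\le2\kappa r(s)\}
 \le C\eta^{-1}\e^{-cR^{p+1}} .
\]
\end{lemma}

\begin{proof}
On this event, there is an interval $[u,u']$ during which $Z$ goes from
$3\kappa r$ to $2\kappa r$ while staying between these two curves. Choose the
integer $j\ge1$ with $jR\le\max_{[u,u']}r<(j+1)R$. Then $|u|,|u'|\le(j+1)R$. By
(B4) and $|\dot r|\le1$,
\[
 \eta^{-1/2}(W_u-W_{u'})\ge\kappa jR+\Bigl(\frac{cR^p}\eta-3\kappa\Bigr)(u'-u).
\]
For $C_*$ large enough, Lemma~\ref{lem_BM} applies with $h=\kappa jR$ and
$v=cR^p/2$. Summing over $j$ gives the claim.
\end{proof}

\subsection{The transition regime}\label{ssec_trans}

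For a process started in $z$ at time $s_0$, and a function $g$ of space and time,
we set
\[
 \av{g}_s=\exp\Bigl\{\frac1\eta\int_{s_0}^s\lambda\Bigr\}\,
 \E^{s_0,z}\bigl[g(Z_s,s)1_{\{\tau>s\}}\bigr],\qquad
 \cL=\eta\partial_s+L+\lambda .
\]
If $g\in\mathcal C^{2,1}$ satisfies $g'(z_1,\cdot)=0$ and $g(z_0,\cdot)\ge0$,
It\^o's formula gives
\begin{equation}\label{Ito}
 \av{g}_s\le g(z,s_0)+\frac1\eta\int_{s_0}^s\av{\cL g}_u\,du,
\end{equation}
with equality if $g(z_0,\cdot)=0$.

\begin{prop}\label{prop_core}
There are constants $c_1,c_2>0$ such that the following holds whenever
$\eta k\le c_1$ on $[s_0,s]$. Let $z\in(z_0,z_1]$ and
\[
 \omega_0=\omega(z,s_0),\qquad \cR_0=\omega_0+\eta\int_{s_0}^sk^2\lambda,\qquad
 E(s)=\exp\Bigl\{-\frac{c_2}\eta\int_{s_0}^s\frac{du}{D(u)}\Bigr\}.
\]
Then
\begin{align}
 \av{1}_s&=\exp\Bigl\{\int_{s_0}^s\gamma\Bigr\}
 \bigl[1+\cO(\cR_0+\lambda(s))\bigr],\label{core1}\\
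 \av{\omega}_s&\le C[\lambda(s)+E(s)].\label{core2}
\end{align}
Moreover $\av{1}_s\le C$, and $\av{1}_s\ge c$ if $\cR_0$ is sufficiently small.
\end{prop}

\begin{proof}\hfill
\begin{enumerate}
\item We first show that surviving paths are concentrated where $\omega$ is
small. Fix $\delta>0$ such that $\delta\lambda D\le\frac14$ at all times, and let
$\Theta=\chi/D+\delta\omega$. By Lemma~\ref{lem_corr},
$\delta\omega\le\Theta\le C_1\omega$ and $\|\dot\Theta\|\le CF$. Since
$L\omega=\lambda\phi$,
\[
 (L+\lambda)\Theta=\Bigl(\frac{\alpha_0}D+\delta\lambda\Bigr)\phi
 -\Bigl(\frac1D-\delta\lambda\Bigr)\omega\le C_2\lambda\phi-\frac{3\omega}{4D}.
\]
Put $\Psi=\Theta-2C_1C_2\lambda D\phi$, so that
$(L+\lambda)\Psi=(L+\lambda)\Theta$. Using $\lambda D\le\omega$ and
Lemma~\ref{lem_corr}, we get $\eta\|\dot\Psi\|\le C\eta F=C\eta k/D$. This is at
most $1/(4D)$ for small $c_1$. With $c_2=1/(2C_1)$, we conclude that
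\[
 \cL\Psi\le C_2\lambda\phi-\frac\omega{2D}\le-\frac{c_2}D\Psi .
\]
Thus $\cL(\Psi/E)\le0$. As $\Psi(z_0)>0$ and $\Psi'(z_1)=0$, \eqref{Ito} gives
$\av{\Psi}_s\le C_1\omega_0E(s)$, and hence
\begin{equation}\label{apriori0}
 \av{\omega}_s\le C\bigl[\lambda D\av{\phi}_s+\omega_0E(s)\bigr].
\end{equation}

\item Let $\Phi=\phi+\eta\psi$ and $X(s)=\av{\Phi}_s$. Since
$|\Phi-\phi|\le Cc_1\omega$, for small $c_1$ we can turn \eqref{apriori0} into
\begin{equation}\label{apriori}
 \av{\omega}_s\le C\bigl[\lambda D|X(s)|+\omega_0E(s)\bigr].
\end{equation}
By the definition of $\psi$, we have $\Phi(z_0)=\Phi'(z_1)=0$ and
\[
 \cL\Phi=\eta\gamma\Phi+\eta^2(\dot\psi-\gamma\psi).
\]
The equality case of \eqref{Ito}, Lemma~\ref{lem_corr} and \eqref{apriori} yield
\begin{equation}\label{ODE}
 |\dot X-\gamma X|\le C\eta\frac{k^2}D\av{\omega}
 \le C\eta k^2\lambda|X|+Cc_1^2\,\omega_0\frac{E}{\eta D}.
\end{equation}

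\item The integral of $E/(\eta D)$ is at most $1/c_2$. The integrals of
$|\gamma|$ and $\eta k^2\lambda$ are at most $C\int k\lambda\le C$. Since
$|1-\Phi|\le C\omega$, we have $X(s_0)=1+\cO(\omega_0)$. Gronwall's inequality
gives $|X|\le C$, and integrating \eqref{ODE} then gives
\[
 X(s)=\exp\Bigl\{\int_{s_0}^s\gamma\Bigr\}[1+\cO(\cR_0)].
\]
Now \eqref{core2} follows from \eqref{apriori}, and so does \eqref{core1},
because $\av{1}=X+\cO(\av{\omega})$. The upper bound on $\av{1}$ follows from
\eqref{core1}. The lower bound follows from $X\le C\av{1}$.\qedhere
\end{enumerate}
\end{proof}

We apply this result on the window $[-S,S]$, where
\[
 S=\min\{\bar S,\,K(r_0+|\log\eta|)\},
\]
and use Lemma~\ref{lem_far} outside. We first choose $K$ large. Then we take
$\sigma$ and $a_0$ so small that $\bar S\ge Kr_0$, which is possible because
$\ell^2r_0^2=\ell^2+a_0$. Define
\[
 \Gamma=\int_{-\bar S}^{\bar S}\gamma\,ds,\qquad
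 \cE=\{\tau>S,\ Z_S\ge3\kappa r(S)\},\qquad
 \cR=(\vartheta^2+\eta\,\e^{-c/\sigma^2})\,I .
\]
Lemma~\ref{lem_corr} and \eqref{integrals} show that, for $\vartheta\le1$,
\begin{equation}\label{errors}
 |\Gamma|+\cR\le C\vartheta I,\qquad |\Gamma|\le C\e^{-cr_0^{p+1}},\qquad
 \cR\le C(\eta+\e^{-c/\sigma^2}).
\end{equation}

\begin{prop}\label{prop_glue}
There is a constant $\vartheta_0>0$ such that for $\vartheta\le\vartheta_0$,
$z\ge3\kappa r(\bar S)$ and $|s|\le\bar S$,
\begin{equation}\label{glue1}
 \log\fP^{-\bar S,z}\{\tau>s\}=\int_{-\bar S}^s\Bigl(\gamma-\frac\lambda\eta\Bigr)
 +\cO\bigl(\cR+\lambda(s)1_{\{|s|<S\}}\bigr).
\end{equation}
For $z\ge2\kappa r(S)$,
\begin{equation}\label{glue2}
 \log\fP^{-S,z}(\cE)=-I+\Gamma+\cO(\cR).
\end{equation}
Moreover, \eqref{main_up} holds for $\vartheta\le\vartheta_0$.
\end{prop}

\begin{proof}\hfill
\begin{enumerate}
\item On the window, $r\le(K+1)(r_0+|\log\eta|)$. Hence
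$\eta k\le C(\vartheta+\sqrt\eta)\le C\sqrt{\vartheta_0}$, and
Proposition~\ref{prop_core} applies there.

Put $\Delta=\e^{-cS^{p+1}}$ if $S=\bar S$, and
$\Delta=\eta^{-1}\e^{-cS^{p+1}}$ otherwise, where $c$ is small and independent
of $K$. The integrals of $\lambda/\eta$ and $|\gamma|$ over $S<|s|\le\bar S$ are
$\cO(\Delta)$. So is the bound of Lemma~\ref{lem_far} on each of the two outer
intervals, when these are present. Also $\lambda(\pm S)\le C\Delta$, and by
\eqref{profile}, $\omega(z,-S)\le C\Delta$ for $z\ge2\kappa r(S)$.

For $K$ large, the lower bound in \eqref{integrals} gives
$\Delta\le\eta\cdot\eta I$ if $S<\bar S$, and
$\Delta\le\e^{-c/\sigma^2}\eta I$ if $S=\bar S$. Hence
$\Delta+\eta\int k^2\lambda\le C\cR$, which is small by \eqref{errors}.

\item To prove \eqref{main_up}, use the Markov property to discard the times
outside the window. This changes the exponent by $\cO(\Delta)$. Then apply the
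bound $\av{1}\le C$.

\item Start at time $-S$ in $z\ge2\kappa r(S)$. On the window,
$1/(\eta D)=F/(\eta k)\ge cr^p/\sqrt{\vartheta_0}$, and $r(S)\le\sqrt2\,S$. For
small $\vartheta_0$, \eqref{lambda} thus gives $E(S)\le\lambda(S)$. By
\eqref{core2}, \eqref{profile} and Markov's inequality,
\[
 \av{1_{[z_0,3\kappa r)}}_S\le\frac{\av{\omega}_S}{\omega(3\kappa r(S),S)}
 \le C\e^{-cS^{p+1}}\le C\Delta .
\]
Subtracting this from \eqref{core1} proves \eqref{glue2}.

\item Now start at time $-\bar S$. For $s\le-S$, \eqref{glue1} follows from
Lemma~\ref{lem_far}. By the same lemma, with probability $1-\cO(\Delta)$ the path
survives until time $-S$ and satisfies $Z_{-S}\ge2\kappa r(S)$. For $|s|\le S$,
we apply \eqref{core1} and $\av{1}\asymp1$ on this event, and $\av{1}\le C$ on
its complement. This gives \eqref{glue1}. For $s>S$, the upper bound follows from
the case $s=S$. The lower bound follows from \eqref{glue2} and
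Lemma~\ref{lem_far} on $[S,\bar S]$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The prefactor}\label{ssec_pref}

It remains to show that $\e^\Gamma$ is close to $1$. The reversed drift
$\check b(z,s)=b(z,-s)$ satisfies our hypotheses with the same constants.
Reversal leaves $I$ unchanged and replaces $\Gamma$ by $-\Gamma$. In particular,
$\Gamma=0$ if $f$ is even in $t$. In general, we exploit the fact that $\Gamma$
does not depend on $\eps$. We may therefore choose $\eps$ so that the two
processes are hard to distinguish.

\begin{prop}\label{prop_phase}
We have $|\Gamma|\le C\ell^{1/4}$.
\end{prop}

\begin{proof}
If $r_0\ge|\log\ell|$, this follows from \eqref{errors}. Otherwise, choose $\eps$
such that $\eta=\ell^{1/4}$. For small $\ell$, we then have
$\vartheta\le\vartheta_0$, $\cR\le C\eta$, and $r\le C|\log\eta|$ on the window.
Let $\fP$ and $\check\fP$ be the laws of the processes with drifts $b$ and
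$\check b$, started in $3\kappa r(S)$ at time $-S$. By \eqref{glue2},
\begin{equation}\label{two}
 \log\fP(\cE)=-I+\Gamma+\cO(\eta),\qquad
 \log\check\fP(\cE)=-I-\Gamma+\cO(\eta).
\end{equation}
Both probabilities are at least $\e^{-C/\eta}$.

Define $\bar z$ by $\bar z^{p+1}=\eta^{-3/2}$, so that $r\ll\bar z\ll1/\ell$ on
the window. Let $\cE'$ be the part of $\cE$ on which $|Z_s|<\bar z$ for all
$|s|\le S$. A path in $\cE\setminus\cE'$ crosses $[\bar z/2,\bar z]$ or
$[-\bar z,-\bar z/2]$ upwards. On these strips, both drifts are at most
$-c\bar z^p$ by (B3). By Lemma~\ref{lem_BM}, $\cE\setminus\cE'$ has probability
at most $\exp\{-c\eta^{-3/2}\}$ under either law. Hence \eqref{two} also holds
for $\cE'$.

Since $f_0$ is even in $t$, we have
$|b-\check b|\le C\ell\bar z^{p+1}=C\eta^{5/2}$ for $|z|\le\bar z$ and
$|s|\le S$. Stop the processes when they are killed or leave this box. By
Girsanov's theorem, the density $\mathcal Z=d\fP/d\check\fP$ of the stopped laws
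is the stochastic exponential of a martingale with quadratic variation at most
$CS\eta^4$. Therefore $\check\E[\mathcal Z^n]\le\exp\{Cn^2S\eta^4\}$ for $n\ge1$.
H\"older's inequality with $n=\eta^{-2}$ gives
\[
 \fP(\cE')\le\check\fP(\cE')^{1-\eta^2}\e^{CS\eta^2}
 \le\e^{C\eta}\,\check\fP(\cE').
\]
The same holds with the two laws exchanged. By \eqref{two}, $|\Gamma|\le C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By (B4), the initial point satisfies $x_0/\ell\ge3\kappa r(\bar S)$. Assume first
$\vartheta\le\vartheta_0$. Then \eqref{main_up} is part of
Proposition~\ref{prop_glue}. Relation \eqref{main_rel} follows from \eqref{glue1}
with $s=\bar S$ and \eqref{errors}. Furthermore, $|\gamma|\le Ck\lambda$ and
\eqref{lambda} give
\[
 \int_{-\bar S}^s\gamma=\Gamma\,1_{\{s>0\}}+\cO\bigl(\e^{-c|s|^{p+1}}\bigr).
\]
Since $|s|^{p+1}=|t|^{p+1}/\sigma^2$, \eqref{main_t} follows from \eqref{glue1},
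\eqref{errors} and Proposition~\ref{prop_phase}. If $f$ is even in $t$, we use
$\Gamma=0$ instead.

If $\vartheta>\vartheta_0$, then $\eta^{-1}\le Cr_0^2$. By \eqref{integrals}, $I$
is bounded, and \eqref{main_up} is trivial. If in addition $\eta$ is small, then
$r_0$ is large, and Lemma~\ref{lem_far} applies on all of $[-\bar S,\bar S]$. Both
$1-\cP$ and $I$ are then at most $C\eta^{-1}\e^{-cr_0^{p+1}}\le C\eta$, which
proves \eqref{main_t}.
\end{proof}

\subsection{Critical noise intensity and transition time}\label{ssec_crit}

We return to the process without reflection, for which Lemma~\ref{lem_far} holds
unchanged.

\begin{proof}[Proof of Theorem~\ref{thm_crit}]
It is enough to argue along subsequences. If $\vartheta$ stays below a small
enough constant, then $-\log\cP\asymp I$ by \eqref{main_rel}, and both
equivalences hold. Otherwise we may assume $\eta^{-1}\le Cr_0^2$, so that $I$ is
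bounded. We must then show that $\liminf\cP>0$, and that $\cP\to1$ if and only if
$I\to0$.
\begin{enumerate}
\item If $r_0^p/\eta\to\infty$, then $r_0\to\infty$. Lemma~\ref{lem_far} and
\eqref{integrals} show that $\cP\to1$ and $I\to0$.

\item Let $r_0^p/\eta$ be bounded. Then $1/\eta$ and $N=\mu^{p/2}/\eta$ are
bounded, and we may assume that they converge. By \eqref{integrals}, $I\to0$ if
and only if $\eta\to\infty$. In the variables $x=\eps^{1/p}y$, $t=\eps^{1/p}u$,
\[
 dy=\bigl[y^{p-2}(N^{2/p}+u^2-y^2)+o(1)\bigr]du+\eta^{-(p+1)/(2p)}dW_u,
\]
where $o(1)$ is locally uniform. The curve $z=r$ becomes
$y=\hat r(u)=(\eta^{-2/p}+N^{2/p}+u^2)^{1/2}$. Since $r\ge\eta^{1/p}|u|$,
Lemma~\ref{lem_far} applies for $|u|\ge u_0$, if $u_0$ is a large constant. Its
bound is then at most $\frac12$, and tends to $0$ if $\eta\to\infty$.

It remains to connect the level $2\kappa\hat r$ at time $-u_0$ to the level
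$3\kappa\hat r$ at some time $u_1\ge u_0$. By the comparison principle, we may
start exactly at $2\kappa\hat r(u_0)$. The solution of the limiting noiseless
equation stays positive, because $dy/du\ge-y^p$. It exceeds $4\kappa\hat r$ at
some time $u_1\ge u_0$. Indeed, since $4\kappa\le\frac23$, we would otherwise
have $dy/du\ge\frac12u^2y^{p-2}$ for large $u$, and $y$ would grow faster than
$\hat r$. By Gronwall's inequality, the random path stays close to this solution
on $[-u_0,u_1]$ whenever the noise term is uniformly small there. The probability
of this event is bounded below, and tends to $1$ if $\eta\to\infty$. Hence
$\liminf\cP>0$, and $\cP\to1$ if $\eta\to\infty$.

\item Suppose that $\eta$ stays bounded in Step~2. Then $\eta\asymp1$ and
$r_0\asymp1$, so $b\le C-cz^2$ for $|s|\le1$. Let
$\xi_s=\eta^{-1/2}(W_s-W_{-1})+n(s+1)$, where $n$ is a constant. The probability
that $|\xi_s|\le1$ on $[-1,1]$ is bounded below. On this event, $v=Z-\xi$
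satisfies $\dot v\le C-n-cv^2$ until time $\tau\wedge1$. For large $n$, every
solution of this inequality reaches $-\infty$ in time less than $2$. Thus
$\tau\le1$ on the event, and $\limsup\cP<1$.
\end{enumerate}
This proves both equivalences. If $N$ is bounded, then $\mu=(N\eta)^{2/p}$ and
\eqref{integrals} show that $I\to\infty$ is equivalent to $\eta\to0$, and $I\to0$
to $\eta\to\infty$.

Let $N\to\infty$. Along subsequences with bounded $\mu$, we have
$\sigma/\sigma_{\rm c}\to\infty$, $\eta\to0$ and $I\to\infty$. If $\mu\to\infty$,
then \eqref{EK} gives
\[
 \log I=\log N-h_p\mu^{(p+1)/2}[1+o(1)]
 =\Bigl(1-\frac{\sigma_{\rm c}^2}{\sigma^2}[1+o(1)]\Bigr)\log N .
\]
This proves the claim on $\sigma_{\rm c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_time}]
Let $G(s)=2H(\ell s)/\sigma^2$, and consider $s\to-\infty$ with $\ell s\to0$. We
have $H=\int_{x_{\rm u}}^{x_+}f\,dx$ and
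$dH/dt=\int_{x_{\rm u}}^{x_+}\partial_tf\,dx$. Comparing $f$ with $f_0$ gives
\[
 G(s)\sim h_p|s|^{p+1},\qquad \dot G(s)\sim-(p+1)h_p|s|^p .
\]
By \eqref{Kramers}, $\lambda(u)$ is equivalent, uniformly on $[Ks,s]$, to a
constant times the derivative of $|u|^{-1}\e^{-G(u)}$. By \eqref{lambda}, times
$u<Ks$ are negligible for large $K$. Hence
\[
 I(\ell s)\sim\frac{\sqrt{p-1}}{\pi(p+1)h_p}\,\frac{\e^{-G(s)}}{\eta|s|}.
\]
As $I(\cdot)$ is increasing, $s_*=t_*/\ell$ is negative and satisfies
$h_p|s_*|^{p+1}\sim|\log\eta|$. For $s=s_*+y|s_*|/((p+1)|\log\eta|)$, we obtain
$G(s)-G(s_*)\to-y$, and thus $I(\ell s)\to\e^y$. The claim follows from
\eqref{main_t}.
\end{proof}

\end{document}
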